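\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\KL}{\operatorname{KL}}

\title{Sharp Bounds for Asymmetric Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B$ be finite subsets of an abelian group with $|A+B|\le K|B|$, each of size at most $e^d$. We prove that $A$ is covered by $K^{1+\eps}$ translates of a single cube $\{-1,0,1\}\cdot(\lambda_1,\dots,\lambda_r)$ of dimension $r\le d^{O(1/\eps)}$. Both the exponent $1$ and the order $1/\eps$ are optimal. The earlier results for this problem need dimension at least $K$, or lose a power of $|B|/|A|$.

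The proof uses Kelley--Meka sifting in the dual group to get a covering lemma with a lossy exponent. An entropy argument at two scales then confines that loss to a lower-order term.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{cube of dimension $r$} in an abelian group $\Gamma$ is a set
$$Q=\{n_1\lambda_1+\dots+n_r\lambda_r \;:\; n_i\in\{-1,0,1\}\}.$$
The generators $\lambda_i\in\Gamma$ need not be distinct. If they all lie in $A-A$, we call $Q$ an \emph{$A$-cube}. We study the asymmetric form of Freiman's problem: what can be said about $A$ if adding it to some set $B$, possibly far larger than $A$, enlarges $B$ by a factor of at most $K$? Our main result is the following.

\begin{thm}\label{main}
Let $d\ge2$ and $\eps\in(0,1]$. Let $A,B$ be nonempty subsets of an abelian group, each of size at most $e^d$, with
$$|A+B|\le K|B|.$$
Then $A\subseteq Z+Q$ for a set $Z\subseteq A$ and an $A$-cube $Q$ satisfying
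$$|Z|\le K^{1+\eps}\qquad\text{and}\qquad \dim Q\le d^{O(1/\eps)}.$$
\end{thm}

All implied constants in this paper are absolute, and logarithms are natural.

The closest earlier work is that of Sanders \cite{San10}, building on a theorem of Shkredov, and of Shkredov and Yekhanin \cite{SY11}. These arguments use Rudin's inequality, and under the hypothesis above they place $A$ in one cube of dimension $O(Kd)$. A second route is the asymmetric Balog--Szemer\'edi--Gowers theorem \cite[Section 2.6]{TV06}, which reduces to a set of small doubling but loses a power of $|B|/|A|$. We know of no published result for general abelian groups that has dimension $d^{O(1)}$ and $K^{O(1)}$ translates, whatever the exponent.

Much more is known when $A=B$. Sanders \cite{San12} covers $A$ by quasipolynomially many (in $K$) translates of a coset progression. In $\F_2^n$, Gowers, Green, Manners and Tao \cite{GGMT25} cover $A$ by $2K^{12}$ cosets of a subspace of size at most $|A|$. These theorems control the size of the structured set much better than we do, and Theorem~\ref{main} does not imply them. However, they say nothing once $K$ exceeds a small power of $|A|$, while Theorem~\ref{main} is nontrivial up to $K=|A|^{1-c}$ for any fixed $c>0$.

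Theorem~\ref{main} has a converse. Every set $A\subseteq Z+Q$ satisfies $|A+B|\le 2|Z||B|$ for some $B$ with $\log|B|$ nearly linear in $\dim Q$. Also, $K^{1+\eps}$ translates may force $\dim Q\ge d^{1/\eps-o(1)}$. Both facts are proved in Appendix~\ref{sharpness}.

We obtain Theorem~\ref{main} as the case $C=A+B$, $\sigma=1$ of a statement in which only some of the sums are controlled.

\begin{thm}\label{robust}
Let $d\ge2$, $K\ge1$ and $\eps,\sigma\in(0,1]$. Let $A,B,C$ be finite nonempty subsets of an abelian group with $|A|,|B|\le e^d$ and $|C|\le K|B|$. Suppose that
$$|(a+B)\cap C|\ge\sigma|B|\qquad\text{for every }a\in A.$$
Then $A\subseteq Z+Q$ for a set $Z\subseteq A$ with $|Z|\le K^{1+\eps}$ and an $A$-cube $Q$ of dimension at most $(d/\sigma)^{O(1/\eps)}$.
\end{thm}

Our starting point is the paper of Kelley and Meka on 3-progressions \cite{KM23}. We did not succeed in improving the bounds for that problem (see \cite{BS23,Rag26} for later progress) or for the Bogolyubov problem for dense sets (see \cite{Fei26,HKL26,PRS26}). This paper instead extends the structure theory of \cite{KM23} from dense sets to arbitrary finite sets.

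\subsection{Structural results in vector spaces}

In a vector space, a cube of dimension $r$ lies in a subspace of dimension at most $r$. Write $\pi_W$ for the quotient map by a subspace $W$.

A main theorem of \cite{KM23} says that a dense set which passes a test against all subspaces of small codimension also passes a test against all pairs of dense sets. Theorem~\ref{main} gives a counterpart for small sets: up to $\eps$ in the exponent, the vertex expansion of small sets in a Cayley graph can be read off from subspaces of small dimension.

\begin{cor}[Subspaces govern vertex expansion]\label{expansion}
There is an absolute constant $c$ for which the following holds for all $d\ge2$ and $\eps\in(0,1]$. Let $A$ be a nonempty subset of a vector space with $|A|\le e^d$. Suppose that $|\pi_W(A)|\ge N$ for every subspace $W$ of dimension at most $d^{c/\eps}$, where $N\ge1$. Then
$$|A+B|\ge N^{1-\eps}|B|\qquad\text{whenever }|B|\le e^d.$$
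\end{cor}
\begin{proof}
For nonempty $B$, put $K=|A+B|/|B|$ and let $W$ be the span of the cube in Theorem~\ref{main}. Then $N\le|\pi_W(A)|\le K^{1+\eps}$.
\end{proof}

Over a finite field, $|A+W|=|\pi_W(A)||W|$. So the hypothesis just says that small subspaces expand by a factor $N$.

Kelley and Meka also show that every dense set has a \emph{restriction}, of polylogarithmic codimension, whose sumset is nearly as large as possible. We find that every finite set has a \emph{quotient}, by a subspace of polylogarithmic dimension, whose iterated sumset is nearly as large as possible.

\begin{cor}[A quotient with nearly free growth]\label{free}
Let $A$ be a finite nonempty subset of an abelian group, let $t\ge1$ be an integer, let $\eps\in(0,1)$, and put $d=2+t\log|A|$.
\begin{enumerate}
\item[(i)] If $|tA|\le K^t$, then $A$ is covered by at most $K^{1+\eps}$ translates of a cube of dimension at most $d^{O(1/\eps)}$.
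\item[(ii)] If the group is a vector space, then some subspace $W$ of dimension at most $d^{O(1/\eps)}$ satisfies
$$|t\,\pi_W(A)|\ge|\pi_W(A)|^{(1-\eps)t}.$$
\end{enumerate}
\end{cor}
\begin{proof}
For (i), set $0A=\{0\}$. Some $j$ with $0\le j<t$ has $|(j+1)A|\le K|jA|$, and we apply Theorem~\ref{main} with $B=jA$.

For (ii), start from $W=\{0\}$ and write $M=|\pi_W(A)|$. If the inequality fails, then $M\ge2$. Part (i), applied in the quotient with $K=M^{1-\eps}$, lets us add $d^{O(1/\eps)}$ dimensions to $W$ and reduce $M$ to at most $M^{1-\eps^2}$. This can happen only $O(\eps^{-2}\log(2d))$ times.
\end{proof}

\subsection{An entropic structural theorem}

The results above follow from a theorem about Shannon entropy. Throughout, random variables whose entropy we take have finite support.

\begin{definition}
For independent $\Gamma$-valued random variables $X,Y$, the \emph{growth of $Y$ under $X$} is
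$$\gr(X,Y):=H(X+Y)-H(Y)=I(X;X+Y).$$
\end{definition}

If $X$ takes values in $A$ and $Y$ is uniform on $B$, then $\gr(X,Y)\le\log(|A+B|/|B|)$. The next theorem replaces $Y$ by a variable supported on a cube, with almost the same growth.

\begin{thm}\label{entropic}
Let $d\ge2$ and $\eps\in(0,1]$. Let $X,Y$ be independent $\Gamma$-valued random variables, where $X$ takes values in a set $A$ with $|A|\le e^d$, and $H(Y)\le d$. Then there is a random variable $R$, independent of $X$ and supported on an $A$-cube of dimension at most $d^{O(1/\eps)}$, such that
$$\gr(X,R)\le(1+\eps)\gr(X,Y)+\log d+13.$$
\end{thm}

\section{Technical introduction}\label{technical}

Write $\kappa=\gr(X,Y)$. Think of $\kappa$ as a budget of information about $X$, with which we must locate $X$ up to an error lying in a fixed cube. The proof of Theorem~\ref{entropic} has two ingredients: a tool that overspends by a constant factor, and a way to use that tool on only a small part of the budget.

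\subsection{Cubes from small growth, with a constant loss}

The first ingredient splits $X$ into low-dimensional pieces. Different pieces may use different cubes.

\begin{lem}[Labelling lemma]\label{labelling}
Let $D\ge d\ge2$. Let $X,R$ be independent, where $X$ takes values in a set $A$ with $|A|\le e^d$, and each of $R$ and $X+R$ takes at most $e^D$ values. Then there is a function $\ell$ on the support of $X$ such that
\begin{enumerate}
\item[(i)] each fibre of $\ell$ lies in a translate of an $A$-cube of dimension at most $D^{O(1)}$, and
\item[(ii)] $H(\ell(X))\le3\gr(X,R)+\log d+7$.
\end{enumerate}
\end{lem}

This is where the theory of dense sets enters. The square root of a distribution on $e^D$ points has a Fourier transform whose squared modulus is a density bounded by $e^D$ on the dual group. Small growth makes the typical values of $X$ large Fourier coefficients of a product of two such transforms. We then use sifting as in \cite[Section 4.2]{KM23}. Sifting is essential because these coefficients can be as small as $e^{-\kappa/2}$, and almost-periodicity alone would give a dimension exponential in $\kappa$.

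Square roots of distributions on the dual group, together with pigeonholing on entropy increments, also appear in the work of Polcyn, Reiher and Schoen on the Bogolyubov problem \cite{PRS26}.

\subsection{Removing the loss}

Take $t\approx d$, and let $T$ be the sum of $X$ and $t-1$ independent copies of $X$. Revealing $T$ costs $I(X;T)\le\kappa+1$, with constant exactly $1$ in front of $\kappa$.

The main observation is that the uncertainty left after this has almost no growth. Take $m$ independent copies $(X_b,T_b)$ of $(X,T)$. The entropy of $X_1+\dots+X_m$ given $T_1+\dots+T_m$ measures how much the entropy rate of the random walk generated by $X$ drops between times roughly $m$ and $mt$. This rate is nonincreasing and is at most $\kappa+1$ at time $t$. So for some $m\le t^{O(1/\eps)}$ the drop is only $O(\eps\kappa+1)$.

\textbf{The steps in order.}
\begin{itemize}
\item Reveal $T$, at cost $\kappa+1$.
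\item Choose the scale $m$. Given $T$, the variable $X$ then has growth $\delta=O(\eps\kappa+1)$ against a suitable $R$.
\item Reveal the label from Lemma~\ref{labelling}, at cost about $3\delta$. Now $X$ is known up to a cube that depends on $T$ and the label.
\item Sum $m-1$ independent labelled pieces. The sum lies in a translate of one fixed cube, and revealing its sum with $X$ costs at most $\delta$ more.
\end{itemize}

Section~\ref{prelims} collects the facts we use. Section~\ref{sifting} proves Lemma~\ref{labelling}, and Section~\ref{twoscales} proves Theorem~\ref{entropic}.

\subsection{From entropy to covering: proof of Theorem~\ref{robust}}

We first convert the hypothesis of Theorem~\ref{robust} into a bound on growth.

\begin{prop}\label{popular}
Assume the hypotheses of Theorem~\ref{robust}. Let $k=\lceil4d/\sigma\rceil$ and $Y=b_1+\dots+b_k$, where the $b_i$ are independent and uniform on $B$. Then every $A$-valued $X$ independent of $Y$ satisfies
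$$\gr(X,Y)\le\log(K/\sigma)+4.$$
\end{prop}
\begin{proof}
We may take $X$ independent of all the $b_i$. Let $N$ be the number of $i$ with $X+b_i\in C$, and let $E$ be the indicator of the event $N\ge k\sigma/2$. Given $X=a$, the variable $N$ is binomial with mean at least $k\sigma$. By Chebyshev's inequality,
$$\P(E=0\mid X=a)\le\frac4{k\sigma}\le\frac1d\le\frac12.$$
Let $\nu$ be the law of $c+b_2+\dots+b_k$, where $c$ is independent and uniform on $C$. Since $E\le2N/(k\sigma)$, symmetry in the $b_i$ gives, for every $z$,
$$\P(X+Y=z,\ E=1\mid X=a)\le\frac2\sigma\,\P(a+Y=z,\ a+b_1\in C)\le\frac{2K}\sigma\,\nu(z).$$
So the law of $X+Y$ given $X=a$ and $E=1$ is at most $(4K/\sigma)\nu$ pointwise. As $\nu$ does not depend on $a$, this yields $I(X;X+Y\mid E=1)\le\log(4K/\sigma)$; see \eqref{variational} below. Also $I(X;X+Y\mid E=0)\le\log|A|\le d$. Hence
\[I(X;X+Y)\le H(E)+I(X;X+Y\mid E)\le\log2+\log(4K/\sigma)+1.\qedhere\]
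\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}, assuming Theorem~\ref{entropic}]
We may assume $K\le|A|$, since otherwise $Z=A$ and $Q=\{0\}$ work. Put $L=d/\sigma\ge2$. The variable $Y$ of Proposition~\ref{popular} has $H(Y)\le kd\le5L^2$.

Let $A'\subseteq A$ be nonempty and let $X$ be uniform on $A'$. Apply Theorem~\ref{entropic} with parameters $5L^2$ and $\eps/2$. We obtain $R$, supported on an $A$-cube $Q$ of dimension at most $L^{O(1/\eps)}$, with
$$I(X;X+R)\le\kappa':=(1+\eps/2)\big(\log(K/\sigma)+4\big)+\log(5L^2)+13.$$
Note that $\kappa'\le L^{O(1)}$ and $e^{\kappa'+1}\le L^{O(1)}K^{1+\eps/2}$.

Let $n(x)=|A'\cap(x+2Q)|$, where $2Q=Q+Q$. Given $X+R$, any two possible values of $X$ differ by an element of $2Q$. Therefore $H(X\mid X+R)\le\E\log n(X)$, and so
$$\E\log\frac{|A'|}{n(X)}\le\kappa'.$$
The quantity being averaged is nonnegative. By Markov's inequality, the set
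$$A''=\{x\in A' : n(x)\ge e^{-\kappa'-1}|A'|\}$$
has size at least $|A'|/(\kappa'+1)$. Choose a maximal $Z'\subseteq A''$ for which the sets $z+2Q$, $z\in Z'$, are disjoint. Then $|Z'|\le e^{\kappa'+1}$ and $A''\subseteq Z'+4Q$.

Start with $A'=A$, remove $A''$, and repeat. After at most $1+(\kappa'+1)d\le L^{O(1)}$ rounds, nothing remains. Let $Z$ be the union of the sets $Z'$, and let $Q^*$ be the sum of the cubes $4Q$. Then $Q^*$ is an $A$-cube of dimension at most $L^{O(1/\eps)}$, and
$$A\subseteq Z+Q^*,\qquad|Z|\le L^{c}K^{1+\eps/2}$$
for an absolute constant $c$.

If $L^c\le K^{\eps/2}$, we are done. Otherwise $|Z|\le L^{O(1/\eps)}$. In that case fix $z_0\in Z$ and add all the differences $z-z_0$, $z\in Z$, to the generators of $Q^*$. The translate by $z_0$ of the resulting cube contains $A$.
\end{proof}

\section{Preliminaries}\label{prelims}

\subsection{Entropy}

We use the chain rule and the data processing inequality freely. With $\KL$ denoting relative entropy, every distribution $\nu$ satisfies
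\begin{equation}\label{variational}
I(X;V)\le\E_{x\sim X}\KL\big((V\mid X=x)\,\|\,\nu\big),
\end{equation}
with equality when $\nu$ is the law of $V$.

The next lemma is a conditional form of an inequality of Kaimanovich and Vershik \cite{KV83}; see also Madiman \cite{Mad08}. We write $U_{\le k}=(U_1,\dots,U_k)$.

\begin{lem}\label{increments}
Let $(X_b,U_b)$, $b\ge1$, be independent copies of a pair $(X,U)$, where $X$ is $\Gamma$-valued. Let $Y$ be $\Gamma$-valued and independent of all the pairs. Put
$$\Sigma_k=Y+X_1+\dots+X_k,\qquad F(k)=H(\Sigma_k\mid U_{\le k}).$$
Then $F(k)-F(k-1)=I(X_k;\Sigma_k\mid U_{\le k})$, and this quantity is nonincreasing in $k\ge1$.
\end{lem}
\begin{proof}
Independence gives $H(\Sigma_k\mid X_k,U_{\le k})=F(k-1)$, which proves the identity. By symmetry, $X_k$ may be replaced by $X_1$ in the mutual information. Finally,
\[I(X_1;\Sigma_{k+1}\mid U_{\le k+1})\le I(X_1;\Sigma_k,X_{k+1}\mid U_{\le k+1})=I(X_1;\Sigma_k\mid U_{\le k}).\qedhere\]
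\end{proof}

\begin{cor}\label{witness}
In the same notation, suppose that $m\ge2$ and
$$H(X_1+\dots+X_m\mid U_{\le m})\le m\delta.$$
Then there are values $u_1,\dots,u_{m-1}$ of $U$ with the following property. If $R$ is a sum of independent variables with laws $(X\mid U=u_b)$, $1\le b<m$, and $R$ is independent of $(X,U)$, then
$$I(X;X+R\mid U)\le\delta.$$
\end{cor}
\begin{proof}
Take $Y=0$ in Lemma~\ref{increments}. The last of $m$ nonincreasing increments is at most their average, so $I(X_m;\Sigma_m\mid U_{\le m})\le\delta$. Now fix a value of $U_{\le m-1}$ for which the conditional mutual information is at most its mean.
\end{proof}

\subsection{Densities, almost-periods and large spectra}

Let $G$ be a finite abelian group with character group $\Gamma$. We write $\Gamma$ additively, and $\beta(x)$ is the value of the character $\beta$ at $x$. Averages over $G$ and the norms $\|\cdot\|_q$ use the uniform probability measure. A \emph{density} is a nonnegative function on $G$ with mean $1$. For nonempty $P\subseteq G$, put
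$$\Spec(P)=\Big\{\beta\in\Gamma:\Big|\E_{z\in P}\beta(z)\Big|\ge\tfrac12\Big\}.$$
A set $\Lambda\subseteq\Gamma$ is \emph{dissociated} if no nontrivial combination of its elements with coefficients in $\{-1,0,1\}$ vanishes. Every set lies in the cube generated by any of its maximal dissociated subsets.

We quote two results. The first is from \cite{CS10}, and a proof of this formulation is in \cite[Appendix C]{KM23}.

\begin{lem}[Croot--Sisask]\label{CS}
Let $P\subseteq G$ have size at least $e^{-D}|G|$, where $D\ge1$. Let $w:G\to[0,1]$ and $h(x)=\E_{a\in P}w(x+a)$. For every even $q\ge2$ and every $\tau\in(0,1]$, there is a set $P^*\subseteq G$ of size at least $\exp(-O(qD/\tau^2))|G|$ such that
$$\|h(\cdot+z-z')-h\|_q\le\tau\qquad\text{for all }z,z'\in P^*.$$
\end{lem}

The second is from \cite{Cha02}; see also \cite[Section 4.6]{TV06}.

\begin{lem}[Chang]\label{chang}
Every dissociated subset of $\Spec(P)$ has size $O(\log(2|G|/|P|))$.
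\end{lem}

\section{Sifting in the dual group, and proof of Lemma~\ref{labelling}}\label{sifting}

\subsection{Sifting a nonnegative function}

The proof of the next proposition is the argument of \cite[Section 4.2]{KM23}, adapted from sets to functions, followed by Sanders' use of almost-periodicity \cite{San12}. What matters for us is that the dependence on $\theta$ is polylogarithmic.

\begin{prop}\label{sift}
Let $\omega$ be a probability distribution on $\Gamma$, and suppose that $f(x)=\sum_\beta\omega(\beta)\beta(x)$ is real and nonnegative on $G$. Let $\mu$ be a density on $G$ with $\mu\le e^D$, where $D\ge2$. Suppose that
$$\E_{x,y}f(x+y)\mu(x)\mu(y)\ge\theta>0.$$
Then there is a nonempty $P^*\subseteq G$ with
$$\log(|G|/|P^*|)\le(D+\log(1/\theta))^{O(1)}\qquad\text{and}\qquad\omega(\Spec(P^*))\ge\theta/16.$$
\end{prop}
\begin{proof}
Note that $0\le f\le1$, so $\theta\le1$. Put $\psi(x)=\E_yf(x+y)\mu(y)$ and $p=\lceil2D\rceil\ge4$. By Jensen's inequality, $\theta^p\le\E[\psi^p\mu]\le e^D\E[\psi^p]$. Hence
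$$\E[\psi^p]\ge(\theta/2)^p.$$
Let $S=\{x:\psi(x)\ge\theta/4\}$.

Choose $s_1,\dots,s_p$ uniformly from $G$ and $\xi_1,\zeta_1,\dots,\xi_p,\zeta_p$ uniformly from $[0,1]$, all independently. Define
$$P=\{a:f(a+s_i)>\xi_i\text{ for all }i\},\qquad P'=\{b:\mu(b+s_i)>e^D\zeta_i\text{ for all }i\}.$$
For fixed $a,b\in G$,
$$\P(a\in P,\ b\in P')=e^{-pD}\psi(a-b)^p.$$
Let $N=|P||P'|/|G|^2$, and let $N'$ be the fraction of pairs $(a,b)\in G^2$ that lie in $P\times P'$ and have $a-b\notin S$. Then
$$\E[N]=e^{-pD}\E[\psi^p],\qquad\E[N']\le e^{-pD}(\theta/4)^p\le2^{-p}\E[N].$$
So we can fix an outcome with $N-4N'\ge\frac12\E[N]$. For this outcome,
\begin{equation}\label{mostly}
\P_{a\in P,\,b\in P'}(a-b\in S)\ge\tfrac34,
\end{equation}
and both $P$ and $P'$ have size at least $e^{-D_1}|G|$, where $D_1=1+p(D+\log(2/\theta))$.

Put $k=\lceil\log(16/\theta)\rceil$ and $q=2\lceil D_1\rceil$. Apply Lemma~\ref{CS} to $P$, with $w=1_S$ and $\tau=1/(4ek)$. The resulting set $P^*$ has $\log(|G|/|P^*|)=O(k^2D_1^2)$, as required. For every $z\in kP^*-kP^*$, H\"older's inequality and the triangle inequality give
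$$\E_{b\in P'}|h(z-b)-h(-b)|\le e^{D_1/q}\,\|h(\cdot+z)-h\|_q\le ek\tau=\tfrac14.$$
Together with \eqref{mostly}, this shows that $a-b+z\in S$ for at least half of the pairs $(a,b)\in P\times P'$. Therefore
$$\E_{a\in P,\,b\in P'}\psi(a-b+z)\ge\theta/8.$$

Average this over $z=\sum_{i=1}^k(z_i-z_i')$, with all $z_i,z_i'$ independent and uniform on $P^*$. The coefficient of $\beta$ in the Fourier expansion of $\psi$ has modulus at most $\omega(\beta)$. Thus
$$\frac\theta8\le\sum_\beta\omega(\beta)\Big|\E_{z\in P^*}\beta(z)\Big|^{2k}\le\omega(\Spec(P^*))+4^{-k}.$$
Since $4^{-k}\le\theta/16$, the proof is complete.
\end{proof}

\subsection{A large piece inside a cube}

We now return to an arbitrary abelian group $\Gamma$.

\begin{lem}\label{capture}
Let $D\ge2$ and $\eta\in(0,1]$. Let $u,v:\Gamma\to[0,\infty)$ each be supported on at most $e^D$ points, with $\sum u^2=\sum v^2=1$. Let $\Delta\subseteq\Gamma$ be a finite nonempty set such that
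$$\rho(y):=\sum_zu(z)v(z+y)\ge\eta\qquad\text{for all }y\in\Delta.$$
Then some translate of a $\Delta$-cube of dimension at most $(D+\log(1/\eta))^{O(1)}$ contains at least $\eta^4|\Delta|/16$ elements of $\Delta$.
\end{lem}
\begin{proof}
Suppose first that $\Gamma$ is finite, and view it as the character group of its dual $G$. Define
$$g(x)=\Big(\sum_zu(z)z(x)\Big)\overline{\Big(\sum_zv(z)z(x)\Big)}.$$
Orthogonality gives $\rho(y)=\E_xy(x)g(x)$. By Cauchy--Schwarz and Parseval, $\E|g|\le1$ and $|g|\le e^D$. So $\mu=|g|+1-\E|g|$ is a density with $|g|\le\mu\le e^{D+1}$.

Let $\phi(x)=\E_{y\in\Delta}y(x)$. Averaging $\rho(y)^2$ over $y\in\Delta$ gives
$$\eta^2\le\E_{x,x'}\phi(x+x')g(x)g(x')\le\E_{x,x'}|\phi(x+x')|\mu(x)\mu(x').$$
By Cauchy--Schwarz, $f=|\phi|^2$ satisfies
$$\E_{x,x'}f(x+x')\mu(x)\mu(x')\ge\eta^4.$$
Here $f(x)=\sum_\beta\omega(\beta)\beta(x)$, where $\omega$ is the law of $y-y'$ for independent uniform $y,y'\in\Delta$.

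Apply Proposition~\ref{sift} with $\theta=\eta^4$ to obtain $P^*$. Let $Q$ be the cube generated by a maximal dissociated subset of $\Spec(P^*)\cap(\Delta-\Delta)$. By Lemma~\ref{chang}, its dimension is at most an integer $r=(D+\log(1/\eta))^{O(1)}$ depending only on $D$ and $\eta$. We have $\P(y-y'\in Q)\ge\eta^4/16$, and fixing the best $y'$ gives the required translate.

For general $\Gamma$, consider the finite set
$$\Delta\ \cup\ \operatorname{supp}u\ \cup\ \operatorname{supp}v\ \cup\ (\Delta+\operatorname{supp}u)\ \cup\ (r+1)(\Delta-\Delta).$$
The subgroup it generates is a finitely generated abelian group, so it has a finite quotient into which this set injects. The hypotheses hold in the quotient. Lift the generators of the cube found there to elements $\lambda_i\in\Delta-\Delta$. Each element $y-y'-\sum_in_i\lambda_i$ with $n_i\in\{-1,0,1\}$ lies in $(r+1)(\Delta-\Delta)$. So it vanishes in $\Gamma$ whenever it vanishes in the quotient, and the conclusion transfers.
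\end{proof}

\subsection{Constructing the labels}

\begin{proof}[Proof of Lemma~\ref{labelling}]
Let $u(z)^2=\P(R=z)$ and $v(z)^2=\P(X+R=z)$, with $u,v\ge0$. For $y$ in the support of $X$, put
$$i(y)=\KL(y+R\,\|\,X+R).$$
Then $\E i(X)=\gr(X,R)$ by the equality case of \eqref{variational}. By Jensen's inequality,
$$\rho(y)=\E_{z\sim R}\frac{v(z+y)}{u(z)}\ge e^{-i(y)/2}.$$
Let $j(y)=\min\{\lceil i(y)\rceil,\lceil d\rceil\}$. We partition each level set $\{y:j(y)=j\}$ into at most $17de^{2j}$ parts.

If $j=\lceil d\rceil$, use singletons, of which there are at most $e^d$. If $j<\lceil d\rceil$, then $\rho\ge e^{-j/2}$ on the level set. By Lemma~\ref{capture}, every nonempty subset of it has at least an $e^{-2j}/16$ fraction of its elements in a translate of an $A$-cube of dimension at most $D^{O(1)}$. Remove such parts one at a time. Since $|A|\le e^d$, this stops after at most $1+16de^{2j}$ steps.

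Let $\ell(y)$ record $j(y)$ and the part containing $y$. Then (i) holds. Any random variable $J$ with values in the nonnegative integers has $H(J)\le\E J+1$, by comparison with the distribution $(1-e^{-1})e^{-j}$. Hence
$$H(\ell(X))\le H(j(X))+\log(17d)+2\E j(X)\le3\E j(X)+1+\log(17d).$$
As $\E j(X)\le\gr(X,R)+1$ and $4+\log17<7$, this proves (ii).
\end{proof}

\section{Two scales, and proof of Theorem~\ref{entropic}}\label{twoscales}

Let $X,Y,A,d,\eps$ be as in Theorem~\ref{entropic}, and set
$$\kappa=\gr(X,Y),\qquad t=\lceil d\rceil,\qquad J=\lceil4/\eps\rceil,\qquad\delta=1+\frac{\kappa+1}J.$$
Let $S_k$ be the $k$-th partial sum of a sequence of independent copies of $X$, with $S_0=0$. Put $h_k=H(S_k)-H(S_{k-1})$. By Lemma~\ref{increments}, with $U$ constant, the $h_k$ are nonnegative and nonincreasing.

\subsection{Choosing the scales}

\begin{lem}\label{scales}
We have $h_t\le\kappa+1$. Moreover, some integer $m$ with $2\le m\le t^{2J}$ satisfies
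$$H(S_m\mid S_{mt})\le m\delta.$$
\end{lem}
\begin{proof}
Lemma~\ref{increments} gives $H(Y+S_t)\le H(Y)+t\kappa$. Therefore
$$th_t\le H(S_t)\le H(Y+S_t)\le d+t\kappa,$$
which proves the first claim.

The $J$ nonnegative numbers $h_{t^{2i-1}}-h_{t^{2i+1}}$, $1\le i\le J$, sum to at most $h_t$. So some $m=t^{2i}$ has
$$h_{m/t}-h_{mt}\le\frac{\kappa+1}J.$$
Since $H(X)\le d\le t$, monotonicity of the $h_k$ gives
$$H(S_m)\le\frac mtH(X)+mh_{m/t}\le m(1+h_{m/t}),\qquad H(S_{mt})-H(S_{mt-m})\ge mh_{mt}.$$
The variables $S_m$ and $S_{mt}-S_m$ are independent. Hence
\[H(S_m\mid S_{mt})=H(S_m)+H(S_{mt-m})-H(S_{mt})\le m(1+h_{m/t}-h_{mt})\le m\delta.\qedhere\]
\end{proof}

\subsection{Passing to a single cube}

\begin{proof}[Proof of Theorem~\ref{entropic}]
Let $T$ be the sum of $X$ and $t-1$ independent copies of $X$. By Lemma~\ref{scales},
\begin{equation}\label{cost1}
I(X;T)=h_t\le\kappa+1.
\end{equation}
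Take $m$ from the same lemma, and let $(X_b,T_b)$, $1\le b\le m$, be independent copies of $(X,T)$. The pair $(\sum_bX_b,\sum_bT_b)$ has the law of $(S_m,S_{mt})$. Therefore
\begin{equation}\label{slow}
H(X_1+\dots+X_m\mid T_{\le m})\le H(S_m\mid S_{mt})\le m\delta.
\end{equation}

Apply Corollary~\ref{witness} to the pair $(X,T)$. It gives a variable $R_0$, independent of $(X,T)$ and supported on $(m-1)A$, with
$$I(X;X+R_0\mid T)\le\delta.$$
For each value $\tau$ of $T$, apply Lemma~\ref{labelling} to $(X\mid T=\tau)$ and $R_0$, with $D=md$. Call the resulting function $\ell_\tau$, and put $\ell=\ell_T(X)$. Averaging over $\tau$ gives
\begin{equation}\label{cost2}
H(\ell\mid T)\le3\delta+\log d+7.
\end{equation}
Let $U=(T,\ell)$. For each value $u$ of $U$, the variable $(X\mid U=u)$ is supported on a translate $c_u+Q_u$ of an $A$-cube $Q_u$ of dimension at most $(md)^{O(1)}$.

Define $U_b$ from $(X_b,T_b)$ in the same way, so that the $(X_b,U_b)$ are independent copies of $(X,U)$. Since $U_b$ determines $T_b$, \eqref{slow} implies
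$$H(X_1+\dots+X_m\mid U_{\le m})\le m\delta.$$
Apply Corollary~\ref{witness} again, now to $(X,U)$. We obtain values $u_1,\dots,u_{m-1}$ and a variable $R_1$, independent of $(X,U)$, with
\begin{equation}\label{cost3}
I(X;X+R_1\mid U)\le\delta.
\end{equation}
The variable $R=R_1-\sum_bc_{u_b}$ is supported on $Q_{u_1}+\dots+Q_{u_{m-1}}$. This is an $A$-cube of dimension at most $m(md)^{O(1)}\le d^{O(1/\eps)}$.

Finally, the chain rule together with \eqref{cost1}, \eqref{cost2} and \eqref{cost3} gives
\begin{align*}
\gr(X,R)=I(X;X+R)&\le I(X;T)+H(\ell\mid T)+I(X;X+R\mid U)\\
&\le(\kappa+1)+4\delta+\log d+7\\
&=(1+4/J)(\kappa+1)+\log d+11\\
&\le(1+\eps)\kappa+\log d+13.\qedhere
\end{align*}
\end{proof}

\appendix

\section{Sharpness}\label{sharpness}

The first proposition shows that the conclusion of Theorem~\ref{main} implies its hypothesis, with nearly the same parameters.

\begin{prop}
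Suppose $A\subseteq Z+Q$, where $Q$ is a cube of dimension $r\ge1$. Then there is a finite nonempty set $B$ with $\log|B|=O(r\log(2r))$ and $|A+B|\le2|Z||B|$.
\end{prop}
\begin{proof}
We have $|jQ|\le(2j+1)^r$ for every $j\ge0$. So $|jQ|$ cannot double at every step, and some $j=O(r\log(2r))$ has $|(j+1)Q|\le2|jQ|$. Take $B=jQ$.
\end{proof}

The second shows that the dimension must be $d^{\Omega(1/\eps)}$. In particular, a cube of dimension $d^{O(1)}$ does not allow $K$ translates in place of $K^{1+\eps}$.

\begin{prop}
Fix $\eps\in(0,\frac12]$. For arbitrarily large $d$ there are sets $A,B$ of size at most $e^d$ in an abelian group with the following property. If $K=|A+B|/|B|$ and $A$ is covered by at most $K^{1+\eps}$ translates of a cube $Q$, then
$$\dim Q\ge d^{1/\eps-o(1)}.$$
\end{prop}
\begin{proof}
Let $k$ be a large integer and $n=\lfloor(k/8)^{1/\eps}\rfloor\ge k$. Let $A$ be the standard basis of $\Z^n$, and let $B=kA$. Then $|B|=\binom{n+k-1}{k}\le n^k$, so we may take $d=k\log n=k^{1+o(1)}$. Moreover,
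$$K=\frac{n+k}{k+1}\le\frac{2n}k,\qquad K^{1+\eps}\le\frac{2n}k\,n^\eps\le\frac n4.$$
If $A\subseteq Z+Q$, then $Z$ and the generators of $Q$ together span $\mathbb{Q}^n$. Hence
\[\dim Q\ge n-|Z|\ge\tfrac34n=d^{1/\eps-o(1)}.\qedhere\]
\end{proof}

\end{document}
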